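\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\wt}{wt}\DeclareMathOperator{\hgt}{ht}
\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fb}{\mathfrak b}\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}\newcommand{\fsl}{\mathfrak{sl}}

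\begin{document}
\title{Noetherian connected Hopf algebras and their primitive elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complex connected Hopf algebra has finite Gelfand--Kirillov dimension if and only if it is noetherian and its space of primitive elements is finite-dimensional. No grading is assumed. It follows that every noetherian connected Hopf algebra has finite Gelfand--Kirillov dimension if and only if the Sierra--Walton conjecture on enveloping algebras holds. The proof passes to the corresponding Poisson Hopf algebra and studies the double of its Lie bialgebra.
\end{abstract}
\maketitle

\section{Introduction}

A Hopf algebra $H$ is connected if its coradical is one-dimensional. In characteristic zero, the graded algebra $\gr H$ of its coradical filtration is commutative. Zhuang \cite[Section 6]{Zh} used this to show that a connected Hopf algebra of finite Gelfand--Kirillov (GK) dimension is a noetherian, Auslander-regular, Cohen--Macaulay domain. L\"u, Wang and Zhuang \cite{LWZ} then proposed Poisson Hopf algebras as a tool for understanding Hopf algebras. We apply this tool to the converse of Zhuang's theorem:
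\begin{center}
\emph{Does every noetherian connected Hopf algebra have finite GK dimension?}
\end{center}

For cocommutative $H$, this is the old problem of whether a noetherian enveloping algebra must come from a finite-dimensional Lie algebra \cite[Question 27]{AS}, \cite[Question B]{Br}. Sierra and Walton \cite{SW} conjectured that it must, and settled the case of the Witt algebra. Further cases are proved in \cite{AM,Bu,BI,Ma}. For general connected $H$, noetherianity is known to imply finite generation \cite[Theorem 0.5]{GZ}. See \cite{An,AHV,BG} for related finiteness problems.

The primitive space $P(H)$ does not control the size of $H$. For example, Yangians are finitely generated and have finite-dimensional primitive space, but their GK dimension is infinite. Our main result says that noetherianity excludes this behaviour.

\begin{theorem}\label{main}
A connected Hopf algebra $H$ over $\CC$ has finite GK dimension if and only if $H$ is noetherian and $\dim P(H)<\infty$.
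\end{theorem}

\begin{corollary}\label{equiv}
Every noetherian connected Hopf algebra over $\CC$ has finite GK dimension if and only if the Sierra--Walton conjecture holds over $\CC$.
\end{corollary}

Thus the question for all connected Hopf algebras reduces to its cocommutative case. We do not prove the Sierra--Walton conjecture itself.

The argument runs as follows. In Section \ref{pre} we recall the theorem of Etingof and Gelaki which expresses $H$ as the quantization of a Poisson Hopf algebra, and so of a Lie bialgebra $L$. Section \ref{ex} gives two examples that display the obstructions to noetherianity.

Sections \ref{weights} and \ref{finite} establish these obstructions in general. The first is an infinite-dimensional weight space, which produces an infinite chain of left ideals. The second is a Verma module for $\fsl_2$, which produces a non-noetherian enveloping algebra as a subquotient of $H$.

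In Section \ref{double} we choose a maximal sub-bialgebra of $L$ with finite-dimensional solvable double. It behaves like a Borel subalgebra and determines a generalized Cartan matrix. The two obstructions force this matrix to be of finite type, and then force $L$ to be finite-dimensional.

We work over $\CC$ in order to quote \cite{EG} as stated. Our own arguments use only that the field is algebraically closed of characteristic zero. A connected Hopf algebra has bijective antipode, so left and right noetherianity agree.

\section{Preliminaries}\label{pre}

\subsection{Conilpotent Lie bialgebras}
Let $L$ be a Lie bialgebra with cobracket $\delta:L\to\Lambda^2L$, so that $\delta[x,y]=x\cdot\delta y-y\cdot\delta x$. Put $L_0=0$ and
$$L_n=\Big\{x\in L:\ \delta x\in\sum_{0<i<n}L_i\otimes L_{n-i}\Big\}.$$
We call $L$ \emph{conilpotent} if $L=\bigcup L_n$, and write $P(L)=L_1=\ker\delta$. Induction gives $[L_m,L_n]\subset L_{m+n-1}$. If $P(L)$ is finite-dimensional, then so is every $L_n$.

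\subsection{Quantization of connected Poisson Hopf algebras}
For conilpotent $L$, the dual $L^*$ is the Lie algebra of a prounipotent Poisson group $G$. The exponential map identifies the connected Poisson Hopf algebra $\mathcal O(G)$ with $S(L)$. One recovers $L$ as the cotangent space at the identity, as in \cite[Section 6]{LWZ}.

The universal quantization formulas of Etingof and Kazhdan \cite{EK} terminate on $\mathcal O(G)$, so the deformation parameter can be set equal to $1$. The result is a connected Hopf algebra $Q(L)$, denoted $A(G,\delta)$ in \cite[Section 4]{EG}.

\begin{theorem}\cite[Theorem 4.2]{EG}\label{EGthm}
Every connected Hopf algebra over $\CC$ is isomorphic to $Q(L)$ for some conilpotent Lie bialgebra $L$.
\end{theorem}

We use three standard features of the construction.
\begin{enumerate}
\item[(Q1)] As a vector space $Q(L)=S(L)$. A morphism $f$ of Lie bialgebras induces the Hopf algebra map $S(f)$.
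\item[(Q2)] The product $u*v$ equals $uv$ plus correction terms. Each correction term is a scalar multiple of a universal composite of brackets, cobrackets and permutations of tensor factors, and it contains at least one bracket.
\item[(Q3)] If $\delta=0$, then $Q(L)\cong U(L)$.
\end{enumerate}
For (Q2), note that each correction term involves the Poisson bracket of $\mathcal O(G)$. In exponential coordinates the coproduct is built from $\delta$ alone, and the Poisson bracket is built from $\delta$ and one bracket of $L$.

\begin{lemma}\label{inherit}
If $Q(L)$ is noetherian, then so is $Q(L')$ for every subquotient Lie bialgebra $L'$ of $L$. Moreover, $L$ satisfies the ascending chain condition on sub-bialgebras.
\end{lemma}
\begin{proof}
A pointed Hopf algebra $H$ is free over each Hopf subalgebra $A$ \cite{Ra}. Hence noetherianity descends to $A$, and $A\mapsto HA^+$ preserves strict inclusions. Now use (Q1).
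\end{proof}

\subsection{Weisfeiler filtrations}\label{weis}
We recall a construction from \cite{We}. Let $E_{-1}\subset E_0\subset E_1$ be subspaces of a Lie algebra. Suppose that $E_0$ is a subalgebra normalizing $E_{\pm1}$, and that $[E_{-1},E_1]\subset E_0$. For $n\ge1$ put
$$E_{n+1}=E_n+[E_1,E_n],\qquad E_{-n-1}=\{u\in E_{-n}:[u,E_1]\subset E_{-n}\}.$$
Then $[E_m,E_n]\subset E_{m+n}$, and $\fg=\bigoplus E_n/E_{n-1}$ is a graded Lie algebra whose positive part is generated by $\fg_1$. It is \emph{transitive}: no nonzero element of negative degree commutes with $\fg_1$.

\section{Examples}\label{ex}

Both Lie bialgebras below are conilpotent, finitely generated and infinite-dimensional, with $\dim P(L)<\infty$.

\begin{example}\label{yang}
Let $\fs$ be a finite-dimensional simple Lie algebra, and give $L=\fs[t]$ the Yangian cobracket. Then $P(L)=\fs$. The root spaces of $\fs$ in $L$ are infinite-dimensional.
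\end{example}

\begin{example}\label{witt}
Let $L=\CC[t]\partial\oplus\CC z$, where $\partial=d/dt$ and $z$ is central. Put $\delta(y)=[\partial,y]\wedge z$. Then $P(L)=\CC\partial\oplus\CC z$, and $Q(L)$ maps onto the enveloping algebra of the Witt algebra $\CC[t]\partial$. The theorem of Sierra and Walton shows that $Q(L)$ is not noetherian. Their theorem enters our proof through \cite{AM}.
\end{example}

\section{Weight spaces}\label{weights}

If $U(L)$ is noetherian, all subalgebras of $L$ are finitely generated. Hence the components of positive degree in any $\ZZ$-grading of $L$ are finite-dimensional \cite[Lemma 6.1]{AM}. We need a version of this fact for $Q(L)$ in which the cobracket need not respect the grading.

\begin{proposition}\label{cone}
Let $L$ be a subquotient of a conilpotent Lie bialgebra whose cobracket has finite-dimensional kernel, and suppose that $Q(L)$ is noetherian. Let $\lambda\in L$. Assume that $L$ is the sum of the generalized eigenspaces $L^a$ of $\ad\lambda$ with $a\in\ZZ$, and that
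$$\delta\lambda\in\sum_{a+b\ge0}L^a\otimes L^b.$$
Then $\dim L^a<\infty$ for all $a>0$.
\end{proposition}
\begin{proof}
For $y\in L^a$ we have
$$(\lambda-a)\cdot\delta y=\delta\big((\ad\lambda-a)y\big)+y\cdot\delta\lambda.$$
Induct on the least power of $\ad\lambda-a$ that kills $y$. Since $\lambda-a$ is invertible on tensors of weight less than $a$, all components of $\delta y$ have weight at least $a$. So both the bracket and the cobracket respect the descending filtration $G^a=\bigoplus_{b\ge a}L^b$.

By hypothesis, $L$ also inherits an exhaustive filtration $0=F_0\subset F_1\subset\cdots$ by finite-dimensional spaces, with
$$[F_m,F_n]\subset F_{m+n-1},\qquad \delta F_n\subset\sum F_i\otimes F_{n-i}.$$
Choose a basis of $L$ such that each $F_n$ and each $G^a$ is spanned by a subset of it. Each basis element $y$ then has a degree $\deg y$ and a weight $\wt y$, and exactly $\dim L^a$ basis elements have weight $a$. Extend degree and weight additively to monomials.

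By (Q2), the correction terms in a product of monomials have smaller degree, and weight no smaller. Consequently, for any total order on the basis, the ordered $*$-monomials form a basis of $Q(L)$. Also, $y*y'-y'*y$ is a combination of ordered $*$-monomials of degree less than $\deg y+\deg y'$ and weight at least $\wt y+\wt y'$.

For real $c>0$, let $A_c$ be the set of basis elements with $\wt y>c\deg y$. Order the basis so that $A_c$ comes last. Let $I_c$ be the span of the ordered $*$-monomials that end in an element of $A_c$. We claim that every product $y_1*\cdots*y_r$ of basis elements with $y_r\in A_c$ lies in $I_c$.

Induct on the degree, and then on the number of inversions. Interchanging two adjacent factors other than the last two changes the product by terms of lower degree that still end in $y_r$. The last two factors are out of order only if both belong to $A_c$. In that case every ordered monomial in their commutator satisfies $\wt>c\deg$. Such a monomial contains an element of $A_c$, and so ends in one. This proves the claim.

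Thus $I_c$ is the left ideal generated by $A_c$, and it contains no other basis element of $L$. If $\dim L^a=\infty$ for some $a>0$, there are basis elements of weight $a$ and arbitrarily large degree. Then $I_c$ increases strictly infinitely often as $c\to0$, a contradiction.
\end{proof}

\section{Finite-dimensional sub-bialgebras}\label{finite}

In this section $L$ is conilpotent and $P=P(L)$ is finite-dimensional.

\subsection{The module $W_K$}
Let $\fn=L^*$. The double $D=L\oplus\fn$ is a Lie algebra with an invariant symmetric form $\langle\,,\rangle$, for which $L$ and $\fn$ are isotropic subalgebras. For $\xi\in\fn$ and $y\in L$, the $L$-component of $[\xi,y]$ is $\pm(\xi\otimes1)\delta y$. Hence $\fn$ acts locally nilpotently on $D/\fn$. The subalgebras of $D$ containing $\fn$ are exactly the spaces
$$D_K=K\oplus\fn,\qquad K\subset L\text{ a sub-bialgebra}.$$

Fix a finite-dimensional sub-bialgebra $K\supset P$. Then $D_K^\perp=(L/K)^*$ is an ideal of $D_K$, and $\fd=D_K/D_K^\perp$ is the double of $K$. Let $\fm$ be the largest nilpotent ideal of $\fd$, and let $M$ be its preimage in $D_K$. The quotient $\fl=D_K/M$ is reductive.

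The image $K^*$ of $\fn$ acts nilpotently on $\fd$. Choose a Borel subalgebra of $\fd$ containing $K^*$, and let $\fu$ be its ideal of elements that act nilpotently on $\fd$. Then $\fu\supset K^*+\fm$, and $\fu/\fm$ is the derived algebra of a Borel subalgebra of $\fl$. Finally, put
$$W_K=\{v\in D/D_K:\ D_K^\perp\cdot v=0\}.$$
This is a $\fd$-module, and it is nonzero if $K\ne L$. For a subspace $V\subset W_K$, we write $\widetilde V$ for its preimage in $D$.

The class of $y\in L$ in $D/D_K$ is killed by $\fn$ exactly when $\delta y\in\Lambda^2K$. Therefore
\begin{equation}\label{socle}
\dim(D/D_K)^{\fn}<\infty.
\end{equation}

\begin{lemma}\label{fixed}
Every nonzero $\fu$-submodule of $W_K$ has a nonzero vector killed by $\fu$. Every nonzero $\fd$-submodule of $W_K$ contains a simple submodule. Each simple submodule is killed by $M$ and is generated by an eigenvector of the Borel subalgebra.
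\end{lemma}
\begin{proof}
We first show that no $p\in\fu$ acts by a scalar $\chi\ne0$ on a nonzero $\fu$-submodule $V$. Suppose that one does. The preimage of $\fu$ in $D_K$, taken modulo $\widetilde V^\perp$, is a Lie algebra $E$ with an abelian ideal
$$V^*=D_K^\perp/\widetilde V^\perp,\qquad E/V^*=\fu.$$
A lift of $p$ acts by $-\chi$ on $V^*$ and nilpotently on $\fu$. Its generalized null space is therefore a subalgebra $E'$ with $E=E'\oplus V^*$.

Choose $0\ne v\in V^{\fn}$, represented by $y\in L$. Consider the linear form on $E$ that equals $v$ on $V^*$ and vanishes on $E'$. Its pullback to $\fn$ kills $[\fn,\fn]$, because $E'$ is a subalgebra and $\fn$ kills $v$. This pullback agrees with $y$ on $D_K^\perp$, so it is given by an element of $y+K$. That element lies in $P\subset K$, which contradicts $v\ne0$.

Now choose a full flag of ideals $\fu_i$ of $\fu$ with $[\fu,\fu_{i+1}]\subset\fu_i$. Let $V$ be a $\fu$-submodule with $V^{\fu_i}\ne0$. An element $p\in\fu_{i+1}\setminus\fu_i$ commutes with $\fu$ on $V^{\fu_i}$. It preserves the nonzero finite-dimensional space of $\fn$-invariants there, so it has an eigenvalue. By the above, this eigenvalue is zero. Thus $V^{\fu_{i+1}}\ne0$, and the first assertion follows.

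Inside a nonzero $\fd$-submodule, choose a nonzero submodule $V$ with $\dim V^{\fu}$ minimal. Then $V^{\fu}$ generates a simple submodule. In any simple submodule, the $\fm$-invariants form a nonzero submodule, and the $\fu$-invariants contain a Borel eigenvector by Lie's theorem.
\end{proof}

\begin{lemma}\label{ideal}
We have $M^\perp\subset M$. If $V\subset W_K$ is an infinite-dimensional simple submodule, then $[M,\widetilde V]\subset M$.
\end{lemma}
\begin{proof}
By invariance of the form, the ideal $\fm^\perp$ commutes with $\fm$. An element of the radical of $\fd$ that commutes with $\fm$ is ad-nilpotent, so it lies in $\fm$. Hence the radical of $\fm^\perp$ lies in $\fm$ and is central in $\fm^\perp$.

If $\fm^\perp\not\subset\fm$, then $\fs=[\fm^\perp,\fm^\perp]$ is a nonzero semisimple ideal, and so an orthogonal direct summand of $\fd$. The projection of the Lagrangian subalgebra $K^*$ to $\fs$ has dimension at least $\frac12\dim\fs$. This is impossible for a subalgebra of nilpotent elements. Thus $M^\perp\subset M$.

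By Lemma \ref{fixed}, $[M,\widetilde V]\subset D_K$. For $\eta\in D_K^\perp$, $w\in\widetilde V$ and $z\in M^\perp$, we get
$$\langle[\eta,w],z\rangle=\langle\eta,[w,z]\rangle=0,$$
so $[\eta,w]\in M$. The bracket therefore induces a $\fd$-module map $V\to\Hom(\fm,\fl)$. Its target is finite-dimensional, so the map is zero.
\end{proof}

\subsection{Enveloping algebras as subquotients}
Here $\ZZ^n$-graded Lie algebras are required to have finite-dimensional components. Andruskiewitsch and Mathieu proved that an infinite-dimensional $\ZZ^n$-graded Lie algebra with no nonzero proper graded ideal has a non-noetherian enveloping algebra \cite[Theorem 1.3]{AM}. The next lemma also follows from Mathieu's theorem on perfect graded Lie algebras \cite{Ma}. We give a short deduction from \cite{AM}.

\begin{lemma}\label{dcc}
Let $\fg$ be an infinite-dimensional $\ZZ^n$-graded Lie algebra with the descending chain condition on ideals. Then $U(\fg)$ is not noetherian.
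\end{lemma}
\begin{proof}
Suppose that it is, so that all subalgebras of $\fg$ are finitely generated. Let $I$ be a minimal infinite-dimensional graded ideal. Then $I$ is perfect. Let $J$ be a maximal proper graded ideal of $I$. By \cite{AM}, the quotient $\fs=I/J$ is finite-dimensional, and hence semisimple. The layers $J^k/J^{k+1}$ of the lower central series of $J$ are finite-dimensional $\fs$-modules.

The degree zero part of $\fs$ contains a Cartan subalgebra. Lift a simple coroot to $h\in I$ of degree zero. Then $\ad h$ is locally finite. Its generalized eigenspaces for positive integers span a finitely generated subalgebra, so each of them is finite-dimensional. Every nontrivial finite-dimensional $\fsl_2$-module has weight $1$ or $2$. It follows that almost all layers are trivial $\fs$-modules.

Since $I$ is perfect, $J/J^2$ has no trivial constituent. Each layer is a quotient of the tensor product of $J/J^2$ with the preceding layer. Hence $J^k=J^{k+1}$ for large $k$. The finite-dimensional perfect algebra $I/[J^k,J^k]$ has nilpotent radical, so $J^k$ is perfect. A perfect ideal of $I$ is stable under all derivations of $I$. Thus $J^k$ is an infinite-dimensional graded ideal of $\fg$, contrary to the minimality of $I$.
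\end{proof}

\begin{proposition}\label{verma}
If $Q(L)$ is noetherian and $[\fl,\fl]\cong\fsl_2$, then every simple submodule of $W_K$ is finite-dimensional.
\end{proposition}
\begin{proof}
Suppose that $V$ is an infinite-dimensional simple submodule, and let $D_{L'}$ be the subalgebra generated by $\widetilde V$. By Lemma \ref{ideal}, $M$ is an ideal of $D_{L'}$, so $J=K\cap M$ is an ideal of $L'$. We claim that
\begin{equation}\label{cocomm}
\delta L'\subset J\otimes L'+L'\otimes J.
\end{equation}

Let $\xi\in\fn$ annihilate $J$. Duality in $\fd$ gives $\xi=a+z$ with $a\in K$ and $z\in M^\perp\subset M$. Suppose that $\xi\notin M$. The image of $\fn$ in $\fl$ has dimension at most one, so $\fn=\CC\xi+(\fn\cap M)$. Also
$$0=\langle z,z\rangle=-2\langle a,\xi\rangle=2\langle z,\xi\rangle.$$
Hence $z\in\fn^\perp=\fn$. This gives $a=0$ and $\xi\in M$, a contradiction. So $\xi\in M$ and $a\in J$.

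Let $\xi'=a'+z'$ be another element of $\fn$ that annihilates $J$, and let $y\in L'$. Since $[y,\xi]\in M$, we have
$$\langle y,[\xi,\xi']\rangle=\langle[y,\xi],a'\rangle=\langle\xi,[a',y]\rangle=0.$$
This proves \eqref{cocomm}. Thus $L'/J$ is a Lie bialgebra with zero cobracket, and $U(L'/J)$ is noetherian by Lemma \ref{inherit} and (Q3). The algebra $\fg=D_{L'}/M$ contains $L'/J$ with codimension at most one. Hence $U(\fg)$ is noetherian by \cite[Proposition 2.1]{Bu}.

Choose an $\fsl_2$-triple $(e,h,f)$ in $\fl$ with $\CC f=\fu/\fm$. By \eqref{socle}, the image of $\fn$ is $\CC f$, and $\ad f$ is locally nilpotent on $\fg$ with finite-dimensional kernel. So $\fg$ is an artinian $\CC[f]$-module, and it has the descending chain condition on ideals.

The operator $\ad h$ is locally finite on the generating space $\widetilde V/M$, with eigenvalues in a finitely generated subgroup of $\CC$. The same is therefore true on $\fg$. Since $\ad f$ lowers eigenvalues by $2$, each generalized eigenspace has dimension at most $\dim\ker\ad f$. Thus $\fg$ is $\ZZ^n$-graded, which contradicts Lemma \ref{dcc}.
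\end{proof}

\section{The structure of the double}\label{double}

Throughout this section, $L$ is conilpotent, $\dim P<\infty$, and $Q(L)$ is noetherian. We prove that $\dim L<\infty$.

\subsection{A Borel subalgebra}

\begin{lemma}\label{solv}
There is a sub-bialgebra $L'\subset L$ of finite codimension with $P(L')$ solvable.
\end{lemma}
\begin{proof}
A Levi subalgebra $\fs$ of $P$ preserves each $L_n$. Apply Proposition \ref{cone} to its simple coroots. The eigenspaces for $1$ and $2$ are finite-dimensional, so $L$ has only finitely many nontrivial irreducible $\fs$-summands. As $D=L\oplus L^*$ as an $\fs$-module, we have $D=N\oplus D^{\fs}$ with $N=[\fs,D]$ finite-dimensional. Then $I=N+[N,N]$ is a finite-dimensional ideal of $D$ containing $\fs$.

The algebra $\fn$ is pronilpotent and acts locally nilpotently on $D/\fn$. It therefore acts nilpotently on $I$ and fixes a full flag in $I$. The stabilizer of this flag is a subalgebra $D_{L'}$ of finite codimension. The kernel of the action of $P$ on $I$ is an ideal meeting $\fs$ trivially, so it is solvable. Hence $P(L')=P\cap L'$ is solvable.
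\end{proof}

We may now assume that $P$ is solvable. Its double $P\ltimes P^*$ is then solvable. By Lemma \ref{inherit}, there is a sub-bialgebra $C\supset P$ that is maximal among the finite-dimensional ones with solvable double. Put $B=D_C$.

\begin{lemma}\label{borel}
For every finite-dimensional sub-bialgebra $K\supset C$, the image of $B$ is a Borel subalgebra of the double of $K$.
\end{lemma}
\begin{proof}
The image is an extension of the solvable algebra $B/B^\perp$ by a nilpotent ideal, so it lies in a Borel subalgebra. The preimage of that Borel subalgebra is $D_{C'}$ for some $C'\supset C$. The double of $C'$ is a quotient of the Borel subalgebra, so $C'=C$.
\end{proof}

We always use this Borel subalgebra, and we regard its roots as negative. Call $X\in D\setminus B$ a \emph{simple vector} if there is a character $\alpha_X$ of $B$ with
$$[b,X]\in\alpha_X(b)X+B\qquad(b\in B).$$
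In this case $B+\CC X=D_K$ for some $K$, and Lemma \ref{borel} shows that $[\fl,\fl]\cong\fsl_2$. We can therefore choose $x\in[B,B]$ such that $h_X=[X,x]$ lies in $B$ and represents the coroot of $\fsl_2$ modulo $\fu$. In particular $\alpha_X(h_X)=2$.

\begin{lemma}\label{serre}
Let $X$ be a simple vector, and let $D_K=B+\CC X$. Suppose that $Y\in D\setminus D_K$ satisfies $[b,Y]\in\beta(b)Y+D_K$ for all $b\in B$. Then $a=\beta(h_X)$ is a nonpositive integer, and
$$(\ad X)^{1-a}Y\in D_K+\sum_{n=0}^{-a}\CC(\ad X)^nY.$$
\end{lemma}
\begin{proof}
The class $v$ of $Y$ is killed by $\fn$, so it lies in $W_K$. By Lemma \ref{fixed} it is killed by $\fu$. It therefore generates a lowest weight $\fl$-module, spanned by the vectors $X^nv$. If this module were infinite-dimensional, $X$ would act injectively on it. It would then have an infinite-dimensional simple submodule, contrary to Proposition \ref{verma}. So it is irreducible of dimension $1-a$.
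\end{proof}

\subsection{The Cartan matrix}

\begin{proposition}\label{KM}
The subalgebra generated by $B$ and all simple vectors is $D_K$ for a finite-dimensional sub-bialgebra $K$.
\end{proposition}
\begin{proof}
By \eqref{socle}, the simple vectors span a finite-dimensional subspace of $D/B$. Choose simple vectors $X_1,\dots,X_r$ that form a basis of it. Write $\alpha_i=\alpha_{X_i}$, $h_i=h_{X_i}$ and $a_{ij}=\alpha_j(h_i)$. Apply \S\ref{weis} to
$$E_{-1}=\bigcap_i\ker\alpha_i,\qquad E_0=B,\qquad E_1=B+\sum_i\CC X_i.$$
Note that $\fn+[B,B]\subset E_{-1}$. The resulting graded algebra $\fg$ has finite-dimensional components. Its part $\ft=\fg_0$ is abelian, acts faithfully on $\fg_1$, and acts diagonalizably on $\fg$. We also write $X_i$ and $h_i$ for the classes of these elements in $\fg$.

Taking weight components, we find $x_i\in\fg_{-1}$ of weight $-\alpha_i$ with $[X_i,x_i]=h_i$. For $i\ne j$, Lemma \ref{serre} gives
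$$a_{ij}\in\ZZ_{\le0},\qquad(\ad X_i)^{1-a_{ij}}X_j=0\quad\text{in }\fg.$$
In particular $\alpha_i\ne\alpha_j$, so $[X_j,x_i]=0$. If $a_{ij}=0$, applying $\ad x_j$ to $[X_i,X_j]=0$ gives $a_{ji}=0$. Thus $A=(a_{ij})$ is a generalized Cartan matrix. The usual computation shows that $(\ad x_i)^{1-a_{ij}}x_j$ commutes with $\fg_1$, so it vanishes by transitivity. Consequently each triple $(X_i,h_i,x_i)$ acts locally finitely on the subalgebra $\fg'\supset\fg_{\ge0}$ generated by $\ft$ and all these triples.

If $A$ is of finite type, then $\fg_{>0}$ is finite-dimensional by Serre's theorem, and we are done. Suppose that it is not. Keep only the indices of one indecomposable block that is not of finite type, and repeat the construction. Replace $L$ by $L\cap\bigcup E_n$. This does not change $\fg$, and now $D=\bigcup E_n$.

The Weyl group $\mathcal W$ of $A$ and the set of real roots are infinite \cite[Chapters 3--5]{K2}. Conjugating the triples in $\fg'$ gives a triple $(X_\gamma,\gamma^\vee,X_{-\gamma})$ for each real root $\gamma$, with $X_\gamma$ of degree $\hgt\gamma$. We obtain a contradiction in four steps.

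\smallskip
\emph{Step 1. A nonzero element of $\ft$ acts nontrivially on $\fg_{\ge n}$ for every $n$.}

The elements of $\ft$ killed by almost all real roots form a $\mathcal W$-stable subspace. If it contains $h\ne0$, then it contains $h-s_ih=\alpha_i(h)h_i\ne0$ for some $i$. By indecomposability it then contains every $h_j$. This is impossible, since $\gamma(\gamma^\vee)=2$ for all real $\gamma$.

\smallskip
\emph{Step 2. Each triple $(X_i,h_i,x_i)$ acts locally finitely on $\fg$.}

Let $y\in\fg_{-n}$ be a weight vector of $h_i$-weight $m$, where $n>0$. Since $(\ad X_i)^ny\in\fg'$, some power $(\ad X_i)^p$ kills $y$. Decompose $\fg'$ into graded irreducible $\fsl_2$-modules. For each summand $V\subset\fg_{\ge n}$, the restriction of $\ad y$ lies in the locally finite module $\Hom(V,\fg')$. It has weight $m$ and is killed by $X_i^p$. It is therefore killed by $x_i^N$, where $N=\max(m+p,0)$ is independent of $V$.

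These summands together contain $\fg_{\ge n'}$ for some $n'$. So $(\ad x_i)^Ny$ centralizes $\fg_{\ge n'}$. This centralizer is stable under $\ad\fg_1$, and it meets $\ft$ trivially by Step 1. By transitivity it has no nonzero element of negative degree. Hence $(\ad x_i)^Ny=0$.

It follows that $\mathcal W$ permutes the weight spaces of $\fg$, where from now on a weight records the degree as well as the $\ft$-weight. The weight space of a real root is one-dimensional.

\smallskip
Let $\fq=\bigoplus(L\cap E_n)/(L\cap E_{n-1})$. This subalgebra of $\fg$ contains $\fg_{\ge0}$. Its negative part is finite-dimensional, because $L\cap E_0=C$. Choose $d\ge0$ with $\fq\subset\fg_{\ge-d}$.

\smallskip
\emph{Step 3. For some positive real root $\gamma$, all eigenvalues of $\gamma^\vee$ on $\fq_{<0}$ are nonnegative.}

Let $R$ be the finite set of positive real roots $\beta$ with $X_{-\beta}\in\fq$. We claim that a weight $\nu$ of $\fq_{<0}$ either lies in $-R$, or has its whole $\mathcal W$-orbit in negative degrees. If the latter fails, some conjugate $\nu'$ has degree $-n<0$ while some $s_i\nu'$ has degree $\ge0$. Then $k=-\nu'(h_i)\ge n$, and $(\ad X_i)^ky\ne0$ for a nonzero vector $y$ of weight $\nu'$. So $(\ad X_i)^ny$ is a nonzero element of $\ft$, whence $\nu'=-n\alpha_i$ and $k=2n$. Since $(\ad X_i)^2\ft=0$, we get $n=1$. Thus $\nu$ is a real root, which proves the claim.

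For $\beta\in R$, the triple of $\beta$ lies in $\fq$. So $s_\beta$ preserves the set of real roots of $\fq$, which consists of the positive real roots and $-R$. Each element of $\Gamma=\langle s_\beta:\beta\in R\rangle$ therefore has length at most $|R|$, and $\Gamma$ is finite. Hence some $\Gamma$-orbit consists of positive real roots of height greater than $d$. Choose $\gamma$ in this orbit so that the coroot $\gamma^\vee$ has least height.

Since $s_\beta\gamma^\vee=\gamma^\vee-\beta(\gamma^\vee)\beta^\vee$, we have $-\beta(\gamma^\vee)\ge0$ for $\beta\in R$. For any other weight $\nu$ of $\fq_{<0}$, the claim gives
$$0>\deg s_\gamma\nu\ge-d-\nu(\gamma^\vee)\hgt\gamma.$$
As $\hgt\gamma>d$, the integer $\nu(\gamma^\vee)$ is nonnegative.

\smallskip
\emph{Step 4. Proposition \ref{cone} applies to a quotient of $L$.}

Let $I$ be the ideal of $D$ generated by $E_{-1}^\perp$. Then $I^\perp=\bigcap E_n$, since both spaces are the largest ideal of $D$ inside $E_{-1}$. The ideal $J=L\cap I^\perp$ of $L$ is the annihilator of the subalgebra $\fn\cap(L+I)$. This subalgebra contains $B^\perp$, so it is the full annihilator of $J$. Hence $J$ is a coideal, and $L/J$ is a Lie bialgebra with associated graded Lie algebra $\fq$.

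Choose $\lambda\in C$ representing $\gamma^\vee$. Then $\ad\lambda$ is locally finite on $L/J$. Its eigenvalues and their multiplicities are those of $\gamma^\vee$ on $\fq$, so the eigenvalues are integers. Since $[\fn,\lambda]\subset E_{-1}$ and $\fn\subset E_{-1}$, we have $\delta\lambda\in\Lambda^2(L\cap E_{-1})$. By Step 3 and Proposition \ref{cone}, the eigenspaces of $\gamma^\vee$ on $\fq$ for $1$ and $2$ are finite-dimensional.

Now decompose $\fg$ into graded irreducible modules over the triple of $\gamma$. Only finitely many summands meet both $\fg_{>0}$ and $\fg_{\le0}$. By Step 1, infinitely many nontrivial summands therefore lie in $\fg_{>0}\subset\fq$. Each of them has weight $1$ or $2$, a contradiction.
\end{proof}

\subsection{Generation by simple vectors}
Let $K$ be as in Proposition \ref{KM}, and use the notation $\fd$, $M$, $\fl$ of Section \ref{finite}. Write $\fb=B/M=\fh\oplus\fn_-$, where $\fh$ is a Cartan subalgebra of $\fl$. It remains to prove that $K=L$. The computation in the next lemma is in the spirit of \cite{K1}.

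\begin{lemma}\label{lowest}
Let $V\subset W_K$ be a simple submodule with $1<\dim V<\infty$. If $w\in\widetilde V$ represents a lowest weight vector $v$, then $[M,w]\subset B$.
\end{lemma}
\begin{proof}
Apply \S\ref{weis} to $E_{-1}=M$, $E_0=D_K$ and $E_1=\widetilde V$. Then $\fg_0=\fl$, $\fg_1=V$ and $\fg_{-1}\subset\Hom(V,\fl)$. In this proof, weights are taken for $[\fl,\fl]$. The weight $\mu$ of $v$ is antidominant and nonzero.

Suppose that $[\fg_{-1},v]\not\subset\fb$. Since $\fn_-$ kills $v$ and preserves $\fb$, some highest weight vector $u_1\in\fg_{-1}$ has $[u_1,v]\notin\fb$. So $[u_1,v]=e$ is a root vector for a positive root $\beta$. Complete it to a triple $(e,h,f)$, and put
$$k=-\mu(h)\ge0,\qquad \xi=[f,u_1],\qquad u_0=e,\qquad u_{j+1}=[\xi,u_j]\quad(j\ge1).$$
Then $u_j\in\fg_{-j}$ has weight $\beta-j\mu$. We have $[\xi,v]=-h$ and $[\xi,e]=-(2+k)u_1$. The Jacobi identity gives $[u_{j+1},v]=c_ju_j$, where
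$$c_0=1,\qquad c_1=-2(2+k),\qquad c_j=c_{j-1}-(2+jk)\quad(j\ge2).$$
All $c_j$ are nonzero.

Call $u_j$ \emph{small} if it has a representative in $E_{-j}\cap D_K^\perp$. The quotient of $\fg_{-j}$ by the image of $E_{-j}\cap D_K^\perp$ is a subquotient of the finite-dimensional module $\fd$. Since $\mu\ne0$, it follows that $u_j$ is small for large $j$.

Suppose that $u_j$ is small and $j\ge1$. The module $D_K^\perp/\widetilde V^\perp\cong V^*$ has highest weight $-\mu$, so $\beta-j\mu$ is not one of its weights. Hence $u_j$ has a representative $u\in E_{-j}\cap\widetilde V^\perp$. Then
$$\langle[u,w],D_K\rangle=\langle u,[w,D_K]\rangle=0,$$
so $u_{j-1}$ is small. By descending induction $e$ is small. This is impossible, because $D_K^\perp\subset M$.
\end{proof}

\begin{proposition}\label{end}
We have $K=L$.
\end{proposition}
\begin{proof}
Suppose not. By Lemma \ref{fixed}, $W_K$ has a simple submodule $V$ with a lowest weight vector $v$, of weight $\mu\in\fh^*$. Since $D_K$ contains all simple vectors, no representative of $v$ is a simple vector.

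\smallskip
\emph{Case 1: $\dim V=1$.} Then $\widetilde V=D_{K'}$ for a finite-dimensional $K'\supsetneq K$. By Lemma \ref{borel}, this algebra is generated by $B$ and lifts of the simple root vectors of its reductive quotient. These lifts are simple vectors, so $K'\subset K$. This is a contradiction.

\smallskip
\emph{Case 2: $1<\dim V<\infty$.} Let $w$ represent $v$. By Lemma \ref{lowest}, $(D_K+\CC w)/B$ is a $\fb$-module. The weights of its submodule $\fl/\fb$ are the positive roots. Since $\mu$ is antidominant, neither $\mu$ nor $\mu-\alpha$ with $\alpha$ a positive root is among them. The generalized $\mu$-weight space is therefore a $\fb$-stable line. It gives a simple vector representing $v$, a contradiction.

\smallskip
\emph{Case 3: $\dim V=\infty$.} By Lemma \ref{ideal}, $\widetilde V/M$ is an $\fl$-module containing $\fl$, with quotient $V$. Lift $v$ to a generalized weight vector $w$ of weight $\mu$. Then $u\mapsto u\cdot w$ is a $1$-cocycle $\fn_-\to\fl$ of weight $\mu$. Changing the lift changes it by a coboundary.

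We use Kostant's theorem \cite{Ko}. For a finite-dimensional irreducible module with lowest weight $\nu$, the first cohomology of $\fn_-$ has a basis of cocycles indexed by the simple roots $\alpha$. The cocycle for $\alpha$ has weight $s_\alpha\nu+\alpha$, and it takes values in the weight space of $s_\alpha\nu$.

The lowest weights of the summands of $\fl$ are $0$ and the weights $-\theta$, where $\theta$ is the highest root of a simple ideal. The root $s_\alpha(-\theta)$ is positive only if $\theta=\alpha$. After changing $w$, one of the following therefore holds:
\begin{enumerate}
\item[(a)] $\fn_-\cdot w\subset\fb$;
\item[(b)] $\mu=2\alpha$ for a simple root $\alpha$, and $\fn_-\cdot w\subset\fb+\CC e_\alpha$.
\end{enumerate}
For $h\in\fh$, the element $(h-\mu(h))w\in\fl$ is killed by $\fn_-$, because the cocycle has weight $\mu$. So it lies in $\fb$.

In case (a), $w$ lifts to a simple vector, a contradiction. In case (b), let $X$ be a simple vector lifting $e_\alpha$, and let $Y$ lift $w$. Lemma \ref{serre} applies with $\beta=2\alpha_X$. But $\beta(h_X)=4>0$, again a contradiction.
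\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
If $\GK H<\infty$, then $H$ is noetherian by \cite[Section 6]{Zh}. Also $\dim P(H)<\infty$, because $U(P(H))\subset H$.

Conversely, suppose that $H$ is noetherian and $\dim P(H)<\infty$. Write $H=Q(L)$ by Theorem \ref{EGthm}. By (Q1) and (Q3), $U(P(L))$ is a Hopf subalgebra of $H$, so $\dim P(L)<\infty$. Lemma \ref{solv} and Propositions \ref{KM} and \ref{end} give $\dim L<\infty$. By (Q2), the spaces $L_n$ induce a filtration of $H$ by finite-dimensional subspaces whose associated graded algebra is a polynomial ring in $\dim L$ variables. Hence $\GK H=\dim L<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{equiv}]
If $H$ is noetherian, so is its Hopf subalgebra $U(P(H))$. The Sierra--Walton conjecture then gives $\dim P(H)<\infty$, and Theorem \ref{main} applies. For the converse, take $H=U(\fg)$.
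\end{proof}

Each known case of the conjecture now gives an unconditional statement about all connected Hopf algebras. We record a few.

\begin{corollary}
Let $H$ be a noetherian connected Hopf algebra over $\CC$. Suppose that one of the following holds:
\begin{enumerate}
\item[\textup{(1)}] $P(H)$ is solvable or locally finite-dimensional;
\item[\textup{(2)}] $P(H)$ is a perfect $\ZZ^n$-graded Lie algebra;
\item[\textup{(3)}] $P(H)$ embeds in the Lie algebra of vector fields on a smooth affine curve;
\item[\textup{(4)}] the dual algebra $H^*$ is noetherian.
\end{enumerate}
Then $H$ has finite GK dimension, and it is an Auslander-regular, Cohen--Macaulay domain.
\end{corollary}
\begin{proof}
By Theorem \ref{main} and \cite[Section 6]{Zh}, it suffices to show that $\dim P(H)<\infty$. The algebra $U(P(H))$ is noetherian, so all subalgebras of $P(H)$ are finitely generated. This settles (1). Cases (2) and (3) follow from \cite{Ma} and \cite{BI} respectively. In case (4), the maximal ideal $\fm$ of the local algebra $H^*$ is finitely generated, and $\fm/\fm^2$ maps onto $P(H)^*$.
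\end{proof}

\end{document}
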